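\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts,enumitem}
\usepackage[hmargin=30mm, vmargin=30mm]{geometry}
\usepackage[colorlinks, linkcolor={red},citecolor={blue}]{hyperref}

\newtheorem*{thm}{Main Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title[Nilpotency class of closed sets of real roots]{The nilpotency class of closed sets of real roots in Kac--Moody root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
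For every generalised Cartan matrix, we determine the largest nilpotency class of the nilradical attached to a closed set of real roots. It equals $h-1$ or $h$, where $h$ is the largest Coxeter number of a subdiagram of finite type, and the Dynkin diagram tells which value occurs.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Kac--Moody algebra $\g(A)$, where $A=(a_{ij})_{i,j\in I}$ is any generalised Cartan matrix (GCM), symmetrisable or not. Write $\Delta\supseteq\Delta^{re}$ for its sets of roots and of real roots, $\Wc$ for its Weyl group, and $\g_\Psi$ for the sum of the root spaces indexed by a set $\Psi\subseteq\Delta$. One calls $\Psi$ \emph{closed} if it contains every root which is a sum of two of its elements. Caprace and Marquis \cite{CM18} showed that, for a closed set $\Psi\subseteq\Delta^{re}$, the Lie algebra generated by $\g_\Psi$ is a semidirect product $\g_s\ltimes\g_n$. Here $\g_s$ is finite-dimensional semisimple, and
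$$\g_n=\g_{\Psi_n},\qquad \Psi_n:=\{\alpha\in\Psi\mid-\alpha\notin\Psi\},$$
is the largest nilpotent ideal. The basic examples are the inversion sets $\Delta(w):=\Delta_+\cap w\inv\Delta_-$ with $w\in\Wc$, for which $\g_n=\g_{\Delta(w)}$.

We find the best possible bound on the nilpotency class of $\g_n$. For a connected subdiagram $J\subseteq I$ of finite type, let $\theta_J$ be its highest root and $h_J=\height(\theta_J)+1$ its Coxeter number. Let $h=h(A)$ be the largest of the numbers $h_J$, and put
$$N(A):=\begin{cases}h&\text{if $\la\theta_J,\alpha_j^\vee\ra=-1$ for some $J$ with $h_J=h$ and some $j\in I\setminus J$,}\\ h-1&\text{otherwise.}\end{cases}$$
The equality $\la\theta_J,\alpha_j^\vee\ra=-1$ means that $j$ has exactly one neighbour $\ell$ in $J$, that $a_{j\ell}=-1$, and that $\alpha_\ell$ has coefficient $1$ in $\theta_J$.

\begin{thm}
Let $A$ be a generalised Cartan matrix.
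\begin{enumerate}
\item For every closed set $\Psi\subseteq\Delta^{re}$, the Lie algebra $\g_n$ is nilpotent of class at most $N(A)$.
\item There exists $w\in\Wc$ such that $\g_{\Delta(w)}$ has class exactly $N(A)$.
\end{enumerate}
\end{thm}

The existence of some bound on the class of $\g_{\Delta(w)}$, independent of $w$, was conjectured by Billig and Pianzola \cite[Conjecture~1]{BP95} and proved by Caprace \cite{Cap07}. His proof relies on Ramsey's theorem and gives no explicit constant; it is the source of the nilpotency of $\g_n$ in \cite{CM18}. Kim, Misra and Stitzinger \cite{KMS04} had found the best bound for $\g_{\Delta(w)}$ in finite type, in the affine types other than $E$ and $F$, in rank two, and when all $|a_{ij}|\geq2$.

For the remaining affine types $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$, $F_4^{(1)}$, $E_6^{(2)}$, our formula gives $11$, $17$, $29$, $11$, $11$. For the series $E_n$ it gives
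$$N(E_n)=29\quad(8\leq n\leq16),\qquad N(E_n)=2n-4=h(E_n)\quad(n\geq17).$$
Thus, even for symmetric $A$, the bound may exceed the value $h-1$ provided by the subdiagrams of finite type. We also obtain the optimal bound in terms of the rank alone, which is at most $\max\{29,2|I|-1\}$ (Corollary~\ref{cor:rank}), and an explicit form of Marquis's bound \cite{Mar18} for nilpotent graded subalgebras (Corollary~\ref{cor:graded}).

Our proof is independent of Caprace's bound. We show that the roots occurring in a nonzero iterated bracket carry an invariant quadratic form, which is positive on the cone they span. Two optimisation problems on that cone then single out a finite root system, whose Coxeter number controls the length of the bracket. Positivity on a cone, and the use of a maximal root orthogonal to all but one or two generators, are familiar from the theory of weakly positive unit forms (see \cite[Chapter~1]{Rin84}). The choice of a minimiser with minimal support is borrowed from Motzkin and Straus \cite{MS65}.

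\section{Preliminaries}

\subsection{Roots and coroots}
We follow \cite[Chapters~1--5]{Kac}. In particular $\h$ is the Cartan subalgebra, and the simple roots $\alpha_i\in\h^*$ and coroots $\alpha_i^\vee\in\h$ satisfy $\la\alpha_j,\alpha_i^\vee\ra=a_{ij}$. A real root $\alpha$ has a coroot $\alpha^\vee$ and a reflection $r_\alpha$, and we write $r_i=r_{\alpha_i}$. The height $\height$ is extended linearly to the real span of $\Delta$. The {\bf support} of a root is a connected subset of $I$. If $\alpha$ is real, then $\alpha$ and $\alpha^\vee$ have the same sign and the same support. We use the following standard facts, where $\alpha,\beta\in\Delta^{re}$.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R:sign} The integers $\la\alpha,\beta^\vee\ra$ and $\la\beta,\alpha^\vee\ra$ are both negative, both zero or both positive \cite[Chapter~5, Proposition~8]{MP95}. If $\alpha\neq\pm\beta$, then $\alpha,\beta$ are linearly independent, and so are $\alpha^\vee,\beta^\vee$.
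\item\label{R:string} If $\alpha\neq-\beta$ and $\la\alpha,\beta^\vee\ra=-n<0$, then $\alpha+\beta,\dots,\alpha+n\beta=r_\beta\alpha$ are roots. If $\alpha+\beta\in\Delta^{re}$, then $[\g_\alpha,\g_\beta]=\g_{\alpha+\beta}$. See \cite[Proposition~3.6]{Kac}.
\item\label{R:base} Suppose that $\Omega\subseteq\Delta^{re}$ is stable under $r_\alpha$ for all $\alpha\in\Omega$. Then there is a set $\Upsilon\subseteq\Omega\cap\Delta_+$ such that $\la\alpha,\beta^\vee\ra\leq0$ for distinct $\alpha,\beta\in\Upsilon$, and such that $\Omega$ is the orbit of $\Upsilon$ under the group generated by the $r_\alpha$ with $\alpha\in\Upsilon$. See \cite[\S5.7]{MP95}, and also \cite{Deo89,Dye90}.
\end{enumerate}

\subsection{Spherical subsets}
For $J\subseteq I$, let $\Wc_J$ be the group generated by the $r_i$ with $i\in J$, and let $\Delta_J$ be the set of roots with support in $J$. We call $J$ {\bf spherical} if $\Wc_J$ is finite. Then $\Delta_J$ is a finite root system, and $w_J$ denotes the longest element of $\Wc_J$. Two further facts will be needed.

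\begin{enumerate}[label=(R\arabic*),start=4]
\item\label{R:finite} Every finite subgroup of $\Wc$ is conjugate into $\Wc_J$ for some spherical $J$ \cite[Proposition~2.87]{AB08}.
\item\label{R:type} Let $J$ be connected, and let $z$ be a nonnegative combination of the $\alpha_i$ with $i\in J$. If the numbers $\la z,\alpha_i^\vee\ra$ with $i\in J$ are nonnegative and not all zero, then $J$ is spherical \cite[Theorem~4.3 and Proposition~4.9]{Kac}.
\end{enumerate}

\subsection{Nilpotent sequences}
Until the end of Section~\ref{sec:length}, we fix a closed set $\Phi\subseteq\Delta^{re}$ with $\Phi\cap-\Phi=\varnothing$. Adapting the terminology of \cite{Cap07}, we call $(\beta_1,\dots,\beta_c)\in\Phi^c$ a {\bf nilpotent sequence} of {\bf length} $c$ if every partial sum $\gamma_k:=\beta_1+\dots+\beta_k$ is a root. The $\gamma_k$ then belong to $\Phi$. By \ref{R:string}, the nilpotency class of $\g_\Phi$ is the supremum of the lengths of the nilpotent sequences in $\Phi$.

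The next lemma is a variant of the analysis of pairs of real roots in \cite{BP95}.

\begin{lem}\label{lem:pair}
Assume that $\alpha$, $\beta$ and $\gamma=\alpha+\beta$ are real roots.
\begin{enumerate}
\item If $\la\alpha,\beta^\vee\ra<0$, then $\gamma=r_\alpha\beta$ or $\gamma=r_\beta\alpha$.
\item There are positive rationals $s,t$ such that $\gamma^\vee=s\alpha^\vee+t\beta^\vee$ and $s\la\beta,\alpha^\vee\ra=t\la\alpha,\beta^\vee\ra$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $m=\la\alpha,\beta^\vee\ra$ and $n=\la\beta,\alpha^\vee\ra$. By \ref{R:sign}, the integers $\la\alpha,\gamma^\vee\ra$ and $\la\beta,\gamma^\vee\ra$ have the signs of $2+n$ and $2+m$ respectively. Their sum is $2$.

If $m,n<0$, it follows that one of $m,n$ equals $-1$, say $n=-1$. Then $\gamma=r_\alpha\beta$ and $\gamma^\vee=-m\alpha^\vee+\beta^\vee$, which gives both assertions.

If $m,n\geq0$, it follows that $\la\alpha,\gamma^\vee\ra=\la\beta,\gamma^\vee\ra=1$. So $r_\gamma\alpha=-\beta$, and passing to coroots we get $\alpha^\vee+\beta^\vee=(2+n)\gamma^\vee$. By symmetry $m=n$, and we take $s=t=1/(2+n)$.
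\end{proof}

\section{An invariant form}\label{sec:form}

Let $(\beta_1,\dots,\beta_c)$ be a nilpotent sequence. We call positive rationals $d_1,\dots,d_c$ {\bf weights} for it if $d_1\beta_1^\vee+\dots+d_k\beta_k^\vee$ is a positive multiple of $\gamma_k^\vee$ for every $k$. By Lemma~\ref{lem:pair}(2) and \ref{R:sign}, weights exist and are unique up to a common factor.

\begin{lem}\label{lem:sym}
The weights satisfy $d_j\la\beta_i,\beta_j^\vee\ra=d_i\la\beta_j,\beta_i^\vee\ra$ for all $i,j$.
\end{lem}
\begin{proof}
Put $\beta_i^\sharp=d_i\beta_i^\vee$ and $\omega_{ij}=\la\beta_i,\beta_j^\sharp\ra-\la\beta_j,\beta_i^\sharp\ra$. We prove that $\omega=0$ by induction on $c$. For $c\leq2$ this follows from Lemma~\ref{lem:pair}(2), so let $c\geq3$. Since $[[\g_{\beta_1},\g_{\beta_2}],\g_{\beta_3}]\neq0$, the Jacobi identity shows that $\beta_1+\beta_3$ or $\beta_2+\beta_3$ is a root. After exchanging $\beta_1$ and $\beta_2$ if necessary, we have $\beta_2+\beta_3\in\Phi$. We claim that
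\begin{equation}\label{eq:claim}
\beta_2^\sharp+\beta_3^\sharp\ \text{ is a positive multiple of }\ (\beta_2+\beta_3)^\vee.
\end{equation}

Suppose first that $\beta_1^\vee,\beta_2^\vee,\beta_3^\vee$ are linearly independent. By Lemma~\ref{lem:pair}(2), we have $\gamma_3^\vee=s\beta_1^\vee+t(\beta_2+\beta_3)^\vee$ with $s,t>0$, and $(\beta_2+\beta_3)^\vee$ lies in the span of $\beta_2^\vee,\beta_3^\vee$. As $\gamma_3^\vee$ is a positive multiple of $\beta_1^\sharp+\beta_2^\sharp+\beta_3^\sharp$, the claim follows.

Otherwise these coroots span a real plane $P$. The set $\Omega=\{\alpha\in\Delta^{re}\mid\alpha^\vee\in P\}$ is stable under its own reflections. By Lemma~\ref{lem:pair}(2), it contains $\gamma_2$, $\gamma_3$ and $\beta_2+\beta_3$ as well as $\beta_1,\beta_2,\beta_3$. Take $\Upsilon\subseteq\Omega$ as in \ref{R:base}. Among three distinct positive coroots in $P$, one, say $\alpha^\vee$, is a positive combination of the other two. If all three came from $\Upsilon$, we would get $\la\alpha,\alpha^\vee\ra\leq0$. Hence $\Upsilon=\{\phi_1,\phi_2\}$ has two elements.

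Choose positive rationals $e_1,e_2$ with $e_2\la\phi_1,\phi_2^\vee\ra=e_1\la\phi_2,\phi_1^\vee\ra$. The linear map $\nu$ defined on the span of $\Upsilon$ by $\nu(\phi_i)=e_i\phi_i^\vee$ commutes with $r_{\phi_1}$ and $r_{\phi_2}$. Therefore $\nu(\alpha)\in\Qb_{>0}\,\alpha^\vee$ for all $\alpha\in\Omega$. By the uniqueness of the weights of $(\beta_1,\beta_2,\beta_3)$, we may rescale $\nu$ so that $\nu(\beta_i)=\beta_i^\sharp$ for $i\leq3$. Then $\beta_2^\sharp+\beta_3^\sharp=\nu(\beta_2+\beta_3)$, which proves \eqref{eq:claim}.

By \eqref{eq:claim}, the nilpotent sequences
$$(\beta_1,\beta_2),\quad(\beta_2,\beta_3),\quad(\beta_1+\beta_2,\beta_3,\dots,\beta_c),\quad(\beta_1,\beta_2+\beta_3,\beta_4,\dots,\beta_c)$$
all have weights obtained by adding the corresponding vectors $\beta_i^\sharp$. We apply the induction hypothesis to them. The first two give $\omega_{12}=\omega_{23}=0$. The third gives $\omega_{1j}+\omega_{2j}=0$ and $\omega_{ij}=0$ for $i,j\geq3$. The fourth gives $\omega_{1j}=0$ for $j\geq4$. Hence $\omega=0$.
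\end{proof}

Let $B$ be the set of terms of our sequence and $V$ its real span. A linear relation among the $\beta_i$ lies in the kernel of the symmetric matrix of Lemma~\ref{lem:sym}. So there is a symmetric bilinear form on $V$ with $(\beta_i|\beta_j)=d_j\la\beta_i,\beta_j^\vee\ra\in\Qb$. Say that a real root $\alpha\in V$ is {\bf adapted} if
$$(\alpha|\alpha)>0\quad\text{and}\quad2(x|\alpha)=(\alpha|\alpha)\la x,\alpha^\vee\ra\quad\text{for all }x\in V.$$
The elements of $B$ are adapted. The reflection in an adapted root preserves $V$, the form, and the set of adapted roots.

\begin{lem}\label{lem:positive}
There is $\kappa>0$ such that $(y|y)\geq\kappa\big(\sum_\beta y_\beta\big)^2$ whenever $y=\sum_{\beta\in B}y_\beta\beta$ with all $y_\beta\geq0$.
\end{lem}
\begin{proof}
By compactness, it suffices to show that $(y|y)>0$ if the $y_\beta$ are not all zero.

Assume first that they are integers. Write $y=\phi_1+\dots+\phi_k$ with adapted roots $\phi_i\in\Phi$ and with $k\geq1$ as small as possible. Suppose that $(\phi_i|\phi_j)<0$ for some $i,j$. Since $\phi_i\neq-\phi_j$, we get $\phi_i+\phi_j\in\Phi$ by \ref{R:string}. This root is adapted by Lemma~\ref{lem:pair}(1), against the minimality of $k$. Thus all $(\phi_i|\phi_j)$ are nonnegative, and $(y|y)>0$.

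By homogeneity and continuity, $(y|y)\geq0$ for all nonnegative real coefficients. Suppose that $(y|y)=0$ and that $T=\{\beta\mid y_\beta>0\}$ is nonempty. Then $(y_\beta)_{\beta\in T}$ is a local minimum of the quadratic form on $\Rb^T$, so it lies in the kernel of the Gram matrix of $T$. That matrix is rational, so its kernel also contains a vector with positive integer entries. This contradicts the previous paragraph.
\end{proof}

\section{Reduction to a finite root system}\label{sec:finite}

We keep the notation $B$, $V$ and $(\cdot|\cdot)$. All spans are real.

\begin{lem}\label{lem:finite}
Let $T\subseteq B$ have positive definite Gram matrix, and let $\alpha\in B$ lie outside $\Span T$. Assume that $\alpha+\lambda$ is orthogonal to $T$, where $\lambda=\sum_{\beta\in T}\lambda_\beta\beta$ and all $\lambda_\beta\geq0$. Then
$$\sum_{\beta\in T}\lambda_\beta\leq\frac h2-1.$$
If equality holds, there are $w\in\Wc$ and a connected spherical set $J$ with $h_J=h$ such that $\alpha\in w\Delta_J\subseteq\{0,\alpha,-\alpha\}+\Span T$.
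\end{lem}
\begin{proof}
By Lemma~\ref{lem:positive}, we have $(\alpha+\lambda|\alpha+\lambda)>0$. So the form is positive definite on the space $U$ with basis $T':=T\cup\{\alpha\}$. In particular, $\h^*$ is the direct sum of the complex span of $T'$ and the annihilator of the coroots of $T'$. The group generated by the $r_\beta$ with $\beta\in T'$ fixes this annihilator pointwise. On $U$ it preserves the form and the lattice spanned by $T'$. It is therefore finite. By \ref{R:finite}, after transporting all the data by an element of $\Wc$, we may assume that $T'\subseteq\Delta_K$ for a spherical set $K$.

Choose two linear forms $f_1,f_2$ on $\Span\Delta_K$ as follows. The roots killed by $f_1$ are exactly those in $\Span T$, and $f_1(\alpha)>0$. The form $f_2$ kills no root and is positive on $T$. For small $\varepsilon>0$, the form $f_1+\varepsilon f_2$ defines a positive system of $\Delta_K$. Acting by $\Wc_K$, we may assume that it is the standard one. Then $T'\subseteq\Delta_+$, and $f_1$ is nonnegative on the simple roots of $\Delta_K$. Hence $\Delta_K\cap\Span T=\Delta_L$, where $L=\{i\in K\mid f_1(\alpha_i)=0\}$.

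The vector $\alpha+\lambda$ is fixed by the reflections in the roots of $T$. It is thus orthogonal to $\Span T=\Span\Delta_L$ for a $\Wc_K$-invariant scalar product, and so it is fixed by $w_L$. Moreover $\height(w_L\lambda)=-\height(\lambda)$, because $-w_L$ permutes the simple roots of $\Delta_L$. Consequently
$$2\sum_{\beta\in T}\lambda_\beta\leq2\height(\lambda)=\height(w_L\alpha)-\height(\alpha).$$
Let $J$ be the connected component of $K$ containing the support of $\alpha$. Both $\alpha$ and $w_L\alpha$ are positive roots of $\Delta_J$, so the right-hand side is at most $h_J-2\leq h-2$.

In case of equality, $h_J=h$, the root $\alpha=\alpha_\ell$ is simple, and $w_L\alpha=\theta_J$. Then $\theta_J-\alpha_\ell\in\Span\Delta_L$ and $\ell\notin L$. Hence $J\setminus\{\ell\}\subseteq L$, and $\alpha_\ell$ has coefficient $0$ or $\pm1$ in every root of $\Delta_J$.
\end{proof}

\begin{prop}\label{prop:vector}
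For every subset $B_0\subseteq B$, there is a vector $p\in\Span B_0$ such that:
\begin{enumerate}
\item $(p|\beta)\geq1$ for all $\beta\in B_0$.
\item $-(p|\alpha)\leq h/2-1$ for all $\alpha\in B\setminus\Span B_0$.
\item If equality holds in \textup{(2)} for $\alpha$, there are $w\in\Wc$ and a connected spherical set $J$ with $h_J=h$ such that $\alpha\in w\Delta_J\subseteq\{0,\alpha,-\alpha\}+\Span B_0$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the same letter for a tuple $(y_\beta)\in\Rb^{B_0}$ and for the vector $\sum y_\beta\beta\in V$. By Lemma~\ref{lem:positive}, the function
$$E(y)=\tfrac12(y|y)-\sum_{\beta\in B_0}y_\beta$$
attains a minimum on $\Rb_{\geq0}^{B_0}$. Let $p$ be a minimiser for which $S=\{\beta\mid p_\beta>0\}$ is as small as possible. Taking partial derivatives, we find that $(p|\beta)\geq1$ for all $\beta\in B_0$, with equality for $\beta\in S$. This gives (1).

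For $z\in\Rb^S$, we then have $E(p+tz)=E(p)+\frac12t^2(z|z)$, so $(z|z)\geq0$. If $(z|z)=0$ for a nonzero tuple $z$, a suitable $t$ gives a minimiser with fewer nonzero coordinates. Therefore the Gram matrix of $S$ is positive definite.

Now fix $\alpha\in B\setminus\Span B_0$, and consider the set
$$Y=\{y\in\Rb_{\geq0}^S\mid(y|\beta)\leq1\text{ whenever }y_\beta>0\}.$$
It is closed and contains $p$. It is bounded by Lemma~\ref{lem:positive}, since $(y|y)\leq\sum y_\beta$ on $Y$. Let $q\in Y$ maximise $-(y|\alpha)$, and put $T=\{\beta\in S\mid q_\beta>0\}$. Let $\lambda=\sum_{\beta\in T}\lambda_\beta\beta$ be the vector for which $\alpha+\lambda$ is orthogonal to $T$, and let $(\varpi_\beta)_{\beta\in T}$ be the basis of $\Span T$ dual to $T$.

For $\beta\in T$ and small $t>0$, the vector $q-t\varpi_\beta$ still has positive coordinates on $T$, and it lies in $Y$. The choice of $q$ gives $(\varpi_\beta|\alpha)\leq0$, that is, $\lambda_\beta=(\varpi_\beta|\lambda)\geq0$. It follows that
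$$-(p|\alpha)\leq-(q|\alpha)=(q|\lambda)\leq\sum_{\beta\in T}\lambda_\beta,$$
and Lemma~\ref{lem:finite} yields (2) and (3).
\end{proof}

\section{The length of a nilpotent sequence}\label{sec:length}

For a connected spherical set $J$ and a real root $\gamma$, put
$$\mu_J(\gamma):=\max_{\phi\in\Delta_J}\la\phi,\gamma^\vee\ra.$$
This number is unchanged if $\gamma$ is replaced by $-\gamma$ or by a $\Wc_J$-conjugate. For $j\notin J$, we have $\mu_J(\alpha_j)=-\la\theta_J,\alpha_j^\vee\ra$.

\begin{prop}\label{prop:length}
Every nilpotent sequence in $\Phi$ has length at most $h$. If one has length $h$, then $\mu_J(\gamma)=1$ for some $\gamma\in\Delta^{re}$ and some connected spherical set $J$ with $h_J=h$.
\end{prop}
\begin{proof}
Take a nilpotent sequence, and let $B$ and $(\cdot|\cdot)$ be attached to it as in Section~\ref{sec:form}. Let $\gamma$ be its sum. Suppose that $\la\gamma,\beta^\vee\ra=-n<0$ for some $\beta\in B$. By \ref{R:string}, appending $n$ copies of $\beta$ gives a longer nilpotent sequence. It has the same set of terms, and its sum $r_\beta\gamma$ has the same norm as $\gamma$. By Lemma~\ref{lem:positive}, this can be repeated only finitely often. In view of \ref{R:sign}, we may thus assume that our sequence $(\beta_1,\dots,\beta_c)$ satisfies $\la\beta_i,\gamma^\vee\ra\geq0$ for all $i$.

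Put $B_0=\{\beta\in B\mid\la\beta,\gamma^\vee\ra=0\}$, and let $p$ be given by Proposition~\ref{prop:vector}. No element of $B\setminus B_0$ lies in $\Span B_0$. By \ref{R:sign}, $\gamma$ is orthogonal to $B_0$, so $(p|\gamma)=0$. Let $r$ be the number of indices $i$ with $\beta_i\notin B_0$. Since $\sum_i\la\beta_i,\gamma^\vee\ra=2$, we have $r\in\{1,2\}$. Now
$$c-r\leq\sum_{i:\,\beta_i\in B_0}(p|\beta_i)=-\sum_{i:\,\beta_i\notin B_0}(p|\beta_i)\leq r\Big(\frac h2-1\Big).$$
Hence $c\leq rh/2\leq h$.

If $c=h$, then $r=2$, and equality holds in Proposition~\ref{prop:vector}(2) for a term $\alpha$ with $\la\alpha,\gamma^\vee\ra=1$. For $w$ and $J$ as in Proposition~\ref{prop:vector}(3), we obtain $\mu_J(w\inv\gamma)=1$.
\end{proof}

\section{Minuscule coroots}

We now show that the root $\gamma$ in Proposition~\ref{prop:length} can be taken to be simple.

\begin{lem}\label{lem:simple}
Let $J$ be a connected spherical set with $h_J=h$. If $\mu_J(\gamma)=1$ for some $\gamma\in\Delta^{re}$, then $\la\theta_J,\alpha_j^\vee\ra=-1$ for some $j\in I\setminus J$.
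\end{lem}
\begin{proof}
Choose a positive real root $\gamma=\sum n_i\alpha_i$ of minimal height with $\mu_J(\gamma)=1$. Then $\gamma\notin\Delta_J$. By minimality and \ref{R:sign}, we have $\la\alpha_i,\gamma^\vee\ra\leq0$ for all $i\in J$. Hence $\la\theta_J,\gamma^\vee\ra=-1$. So there is $\ell\in J$ such that
$$\la\alpha_\ell,\gamma^\vee\ra=-1\quad\text{and}\quad\la\alpha_i,\gamma^\vee\ra=0\quad\text{for }i\in J\setminus\{\ell\}.$$
As $\la\gamma,\gamma^\vee\ra=2$, there is $j\in\supp\gamma$ with $m:=\la\alpha_j,\gamma^\vee\ra\geq1$, and necessarily $j\notin J$.

Put $k=-\la\theta_J,\alpha_j^\vee\ra$, and suppose for a contradiction that $k\neq1$. Then $\gamma\neq\alpha_j$, so $r_j\gamma$ is a positive root of smaller height than $\gamma$. Thus $\mu_J(r_j\gamma)\neq1$. In particular $r_j$ does not fix $\Delta_J$ pointwise. So $j$ has a neighbour in $J$, and $k\geq2$. The connected set $J\cup\{j\}$ is not spherical, since otherwise its Coxeter number would exceed $h$.

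Call a vector $z$ in the span of the simple roots \emph{antidominant} if $\la z,\alpha_i^\vee\ra\leq0$ for all $i\in I$. Such a vector satisfies $\la z,\gamma^\vee\ra\leq0$, with equality only if $\la z,\alpha_i^\vee\ra=0$ for all $i\in\supp\gamma$.

\smallskip
\emph{Case 1: $j$ has exactly one neighbour $s$ in $J$.} The set
$$R=\{\phi\in\Delta_J\mid\la\phi,\alpha_j^\vee\ra=-k\}$$
contains $\theta_J$, consists of positive roots, and is stable under $\Wc_{J\setminus\{s\}}$. Let $y$ be the average of its elements, and put $z=\alpha_j+\frac2ky$. Then $\la z,\alpha_i^\vee\ra=0$ for $i=j$ and for $i\in J\setminus\{s\}$. By \ref{R:type} applied to $J\cup\{j\}$, we have $\la z,\alpha_s^\vee\ra\leq0$. So $z$ is antidominant, and
$$0\geq\la z,\gamma^\vee\ra=m+\tfrac2k\la y,\gamma^\vee\ra\geq m-\tfrac2k\geq0.$$
This forces $m=1$, $k=2$, and $\la\phi,\gamma^\vee\ra=-1$ for all $\phi\in R$. The coroot $(r_j\gamma)^\vee=\gamma^\vee-\alpha_j^\vee$ therefore takes the value $1$ on $R$. On the other positive roots of $\Delta_J$, the values of $\gamma^\vee$ and of $\alpha_j^\vee$ lie in $\{0,-1\}$. Hence $\mu_J(r_j\gamma)=1$, a contradiction.

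\smallskip
\emph{Case 2: $j$ has at least two neighbours in $J$.} Then $j$ lies on a cycle of the Dynkin diagram with vertex set $C\subseteq J\cup\{j\}$. The vector $z=\sum_{i\in C}\alpha_i$ is antidominant, and $\la z,\gamma^\vee\ra\geq m-1\geq0$. Hence $m=1$, $\ell\in C$, and $\la z,\alpha_i^\vee\ra=0$ for all $i$ in $K:=\supp\gamma$.

Since $K$ is connected and contains $j$, it follows that $K\subseteq C$. It also follows that each $i\in K$ has exactly two neighbours $i'$ in $C$, both with $a_{ii'}=-1$. So $K$ is of finite type $A$ if $K\neq C$, and of untwisted affine type $A$ if $K=C$. In the first case $n_j=1$. In the second, any two coefficients of a real root of $\Delta_K$ differ by at most $1$. Both contradict $2=\la\gamma,\gamma^\vee\ra=n_j-n_\ell$.
\end{proof}

\section{The optimal bound}

\begin{lem}\label{lem:lower}
Let $J$ be a connected spherical set. Then $\Delta(w_J)$ contains a nilpotent sequence of length $h_J-1$. If $\la\theta_J,\alpha_j^\vee\ra=-1$ for some $j\in I\setminus J$, then some inversion set $\Delta(w)$ contains a nilpotent sequence of length $h_J$.
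\end{lem}
\begin{proof}
Write $\theta_J=\beta_1+\dots+\beta_{h_J-1}$ as a sum of simple roots whose partial sums are all roots. This proves the first assertion.

For the second, append the real root $\beta_{h_J}:=-r_j\theta_J=-\theta_J-\alpha_j$. The total sum is then the root $-\alpha_j$. All the terms are sent to negative roots by $w_J$. Let $\ell$ be the neighbour of $j$ in $J$, and put $L=J\setminus\{\ell\}$ and $v=w_Jw_Lr_j$. We check that $v$ sends all the terms to positive roots.
\begin{itemize}
\item For $i\in L$, the root $v\alpha_i=w_Jw_L\alpha_i$ is positive, because $w_L\alpha_i$ is a negative root of $\Delta_J$.
\item The root $v\alpha_\ell=w_Jw_L(\alpha_\ell+\alpha_j)$ has coefficient $1$ on $\alpha_j$.
\item The root $v\beta_{h_J}=-w_Jw_L\theta_J$ is positive, because $w_L\theta_J$ is a positive root of $\Delta_J$.
\end{itemize}
So $(v\beta_1,\dots,v\beta_{h_J})$ is a nilpotent sequence in $\Delta(w_Jv\inv)$.
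\end{proof}

\begin{proof}[Proof of the Main Theorem]
The set $\Phi=\Psi_n$ is closed \cite[Lemma~8]{CM18} and disjoint from $-\Phi$. By Proposition~\ref{prop:length}, the class of $\g_n=\g_\Phi$ is at most $h$. If it equals $h$, then $N(A)=h$ by the same proposition and Lemma~\ref{lem:simple}. This proves (1). Assertion (2) follows from (1) and Lemma~\ref{lem:lower}.
\end{proof}

\begin{cor}\label{cor:rank}
The maximum of $N(A)$ over all GCMs of size $n$ is attained in finite type, and is given by the following table.
$$\begin{array}{c|cccccc}
n&1&2,3&4,5,6&7&8,\dots,15&\geq16\\ \hline
\max N(A)&1&5&11&17&29&2n-1
\end{array}$$
\end{cor}
\begin{proof}
The table lists the numbers $H_n-1$, where $H_n$ is the largest Coxeter number of an irreducible finite root system of rank at most $n$. These values are attained by Cartan matrices of size $n$. For any $A$ of size $n$, we have $h\leq H_n$. Suppose that $N(A)=h$, and let $J$ be as in the definition of $N(A)$. Then $|J|<n$, and $\theta_J$ has a coefficient equal to $1$. So $J$ is of classical type or of type $E_6$ or $E_7$. In each case there is a finite type of rank $|J|+1$ with a larger Coxeter number, whence $h\leq H_n-1$.
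\end{proof}

\begin{cor}\label{cor:graded}
If $A$ is symmetrisable, every nilpotent graded subalgebra $\Lc$ of $\g(A)$ has class at most $\max\{2,N(A)\}$.
\end{cor}
\begin{proof}
By \cite[Theorem~E]{Mar18}, we have $\Lc=\Lc_0\oplus\g_\Psi\oplus M$, where $\Lc_0\subseteq\h$, the set $\Psi\subseteq\Delta^{re}$ is closed, and the subspace $M$ satisfies $[\g_\Psi,M]=0$ and $[M,M]\subseteq\Lc_0\oplus\g_\Psi$. As $\Lc$ is nilpotent, $\Lc_0$ is central in $\Lc$ and $\Psi\cap-\Psi=\varnothing$. So $\Lc_0+M+[M,M]$ is a subalgebra of class at most $2$, and it commutes with $\g_\Psi$. The Main Theorem bounds the class of $\g_\Psi$ by $N(A)$.
\end{proof}

\end{document}
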